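\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{The Frankl--F\"uredi Conjecture on the Whole Principal Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda_r(m)$ be the largest Lagrangian of an $r$-uniform hypergraph with $m$ edges. On the principal domain $\binom{t-1}{r}\le m\le\binom tr-\binom{t-2}{r-2}$, a conjecture of Frankl and F\"uredi predicts that
$$\lambda_r(m)=\frac{1}{(t-1)^r}\binom{t-1}{r}.$$
For $r\ge4$, Lei and Lu proved this for all but the last $O_r(t^{r-7/3})$ values of $m$. Gruslys, Letzter and Morrison proved it when $t$ is sufficiently large in terms of $r$. We prove it for all $r\ge3$ and all $t>r$. We also show that the extremal hypergraphs are exactly those containing a clique on $t-1$ vertices, which settles two conjectures of Peng and Zhao.
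\end{abstract}

\section{Introduction}
Let $G$ be an $r$-uniform hypergraph, or $r$-graph. Its {\em Lagrangian} is
$$\lambda(G)=\max\Big\{\sum_{S\in E(G)}\prod_{i\in S}x_i\colon\ x_i\ge0,\ \sum_i x_i=1\Big\}.$$
This parameter governs the densities of blow-ups of $G$ and is a standard tool in Tur\'an problems. Motzkin and Straus \cite{MS} showed that the Lagrangian of a graph equals that of its largest clique. For $r\ge3$ the clique number no longer determines the Lagrangian.

Write $\lambda_r(m)$ for the largest Lagrangian of an $r$-graph with $m$ edges, and $K^r_t$ for the complete $r$-graph on $t$ vertices. The colexicographic order on $r$-sets of positive integers puts $A$ before $B$ when $\max(A\triangle B)\in B$. Let $C_{r,m}$ be its initial segment of length $m$.

\begin{conj}[Frankl and F\"uredi \cite{FF}]\label{FFconj}
$\lambda_r(m)=\lambda(C_{r,m})$ for all $r\ge3$ and $m\ge1$.
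\end{conj}

Following Lei and Lu \cite{LL}, we call the range
\begin{equation}\label{domain}
\binom{t-1}{r}\le m\le\binom tr-\binom{t-2}{r-2}
\end{equation}
the {\em principal domain}. Talbot \cite{Ta} observed that $\lambda(C_{r,m})=\lambda(K_{t-1}^r)$ throughout it. For $r=3$ he proved the conjecture for all but the last $t-1$ values in \eqref{domain}, and this gap was narrowed in \cite{TPZZ,Ty,LLP}. For $r\ge4$, Tyomkyn \cite{Ty} left a gap of $O_r(t^{r-2})$ values, which Lei and Lu reduced as follows.

\begin{thm}[\cite{LL}]\label{LLthm}
For each $r\ge4$ there is $\delta_r>0$ such that $\lambda_r(m)=\lambda(K^r_{t-1})$ whenever $\binom{t-1}{r}\le m\le\binom tr-\binom{t-2}{r-2}-\delta_rt^{r-7/3}$.
\end{thm}

The strongest earlier result that we know of is due to Gruslys, Letzter and Morrison.

\begin{thm}[\cite{GLM1}]\label{GLMthm}
For each $r\ge3$ there is $t_0(r)$ such that $\lambda_r(m)=\lambda(K^r_{t-1})$ whenever $t\ge t_0(r)$ and \eqref{domain} holds.
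\end{thm}

They also disproved Conjecture~\ref{FFconj} outside the principal domain for every $r\ge4$, and proved it for $r=3$ and large $m$ \cite{GLM2}. The constants in Theorems~\ref{LLthm} and~\ref{GLMthm} are unspecified, and both proofs fix $r$ and let $t$ grow. Our main theorem has no gap and no largeness assumption.

\begin{thm}\label{main}
Let $r\ge3$ and $t\ge r+1$. If an $r$-graph $G$ has at most $\binom tr-\binom{t-2}{r-2}$ edges, then
$$\lambda(G)\le\frac{1}{(t-1)^r}\binom{t-1}{r},$$
with equality if and only if $G$ contains $K^r_{t-1}$. In particular, Conjecture~\ref{FFconj} holds on the whole principal domain.
\end{thm}

The bound on the number of edges is best possible for every $r$ and $t$. Indeed, with one more edge $C_{r,m}$ covers the pair $\{t-1,t\}$, and the weighting $\frac1{t-1}(1,\dots,1,\frac12,\frac12)$ gives a larger value. Peng and Zhao \cite{PZ} conjectured that in the range \eqref{domain} one has $\lambda(G)=\lambda(K^r_{t-1})$ if $G$ contains $K^r_{t-1}$, and $\lambda(G)<\lambda(K^r_{t-1})$ if it does not. Theorem~\ref{main} proves both statements.

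We use the following bound, conjectured by Nikiforov \cite{Ni} and proved by Lu. It already gives the left endpoint of \eqref{domain} for all $r$ and $t$.

\begin{thm}[\cite{Lu}]\label{smooth}
If $r\ge2$ and $m=\binom vr$ with $v\ge r$ real, then $\lambda_r(m)\le mv^{-r}$.
\end{thm}

As in \cite{Ta,LL,GLM1}, we first reduce to hypergraphs on $t$ vertices. We then bound the weight of the non-edges in terms of their degree sequence, which we control by eigenvalues. A deformation of three weights at a time finishes the proof. The numerical constants are collected in two short tables and can be checked with a calculator.

Section 2 sets up notation and states the key lemma on the support. That lemma is proved in Section 3, and Theorem~\ref{main} is proved in Section 4.

\section{Notation and Preliminaries}
We identify a hypergraph with its edge set. We write $[t]^{(r)}$ for the family of $r$-subsets of $[t]=\{1,\dots,t\}$, and $G_i$ for the link of a vertex $i$. Put
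$$n=t-1,\quad k=t-r,\quad P=\frac rn,\quad N=\binom{t-2}{r-2},\quad M=\binom tr-N=(1+P)\binom nr.$$
For a positive vector $y$, let $y_S=\prod_{i\in S}y_i$ and $w(G,y)=\sum_{S\in G}y_S$, and set
$$u_i=1-y_i,\qquad \ell_i=-\log y_i.$$
Note that $\ell_i\ge u_i$. The $j$th elementary symmetric polynomial is $e_j$, and $\|\cdot\|$ is the Euclidean norm. By Maclaurin's inequality, $n$ nonnegative numbers with sum $n$ have $e_r\le\binom nr$, with equality only if they all equal $1$. If $S$ is uniform in $[t]^{(r)}$, then
\begin{equation}\label{var}
\operatorname{Var}\sum_{i\in S}a_i=\frac{rk}{t(t-1)}\Big(\sum_i a_i^2-\frac1t\Big(\sum_i a_i\Big)^2\Big).
\end{equation}

From now on, $G$ is any $r$-graph with the largest Lagrangian among those with at most $M$ edges. Let $x$ attain $\lambda(G)$, and let $y_1\ge\dots\ge y_T$ be the nonzero entries of $nx$. We discard all other vertices and the edges through them. Thus
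$$\sum_{i=1}^Ty_i=n,\qquad w:=w(G,y)=n^r\lambda(G)\ge\binom nr.$$
Define the increasing convex function
$$f(z)=1+\frac{(1-z)\log(1-z)}{z}=\sum_{i\ge1}\frac{z^i}{i(i+1)}\qquad(0<z<1).$$
Part (i) of the next lemma is the usual multiplier condition \cite{FR}. The other parts use the entropic view of the Lagrangian developed by Chao and Yu \cite{CY}.

\begin{lem}\label{basic}
With the above notation, the following hold.
\begin{description}
\item[(i)] $w(G_i,y)=Pw$ and $y_i\le1/P$ for all $i\in[T]$.
\item[(ii)] $\sum y_i\ell_i\le P^{-1}\log(1+P)$.
\item[(iii)] $\sum y_iu_i\ge f\big(\frac{2r-1}{3n}\big)\sum y_iu_i^2$. In particular, $\sum y_i^2\le n$.
\end{description}
\end{lem}

\begin{proof}
The partial derivatives $w(G_i,y)$ are equal, $\sum y_iw(G_i,y)=rw$, and $y_iw(G_i,y)\le w$. This gives (i).

Choose an edge $S$ with probability $y_S/w$. Then $\Pr(i\in S)=Py_i$, and Jensen's inequality gives
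$$1+P\ge|G|/w=\E(1/y_S)\ge\exp\Big(P\sum y_i\ell_i\Big),$$
which is (ii).

Order $S$ uniformly at random as $(X_1,\dots,X_r)$. Each $X_j$ has distribution $x$, and each ordered edge has probability $x_S/(r!\lambda(G))$. We compare this with a second random sequence. Given its first $a$ terms, its next term is an unused vertex $i$, chosen with probability $x_i/((1-ax_i)Z_a)$, where $Z_a$ is the normalizing sum. Evaluated at $X_1,\dots,X_a$, this sum has $\E Z_a=1$, because $i$ is unused with probability $1-ax_i$. Hence $\E\log Z_a\le0$, and nonnegativity of relative entropy gives
$$\log(r!\lambda(G))\le\sum_{a=1}^{r-1}\sum_ix_i\log(1-ax_i).$$
The left side is at least $\sum_a\log(1-a/n)$. With $q_a=a/(n-a)$, it follows that
$$\sum_a\sum_iy_i\log(1+q_au_i)\ge0.$$
Since $(z-\log(1+z))/z^2$ is decreasing and $u_i\le1$, we have $\log(1+q_au_i)\le q_au_i-q_af(a/n)u_i^2$. Now (iii) follows from the inequalities of Chebyshev and Jensen:
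$$\frac{\sum_aq_af(a/n)}{\sum_aq_a}\ge\frac{\sum_aaf(a/n)}{\sum_aa}\ge f\Big(\frac{2r-1}{3n}\Big).$$
\end{proof}

The key lemma below was known for $r=3$ \cite{Ta} and for large $t$ \cite{LL,GLM1}.

\begin{lem}\label{key}
If $k\ge2$, then $T\le t$.
\end{lem}

\section{Proof of Lemma \ref{key}}
In this section we assume that $k\ge2$ and $T>t$. The plan is to trade the edges through the lightest vertex for non-edges inside $[t]$. Put
$$b=y_T,\quad\Lambda=-\log b,\quad q=\sum y_iu_i=n-\sum y_i^2,$$
$$\xi=\frac{2r-1}{2n},\quad p_0=\frac rt,\quad s=\frac{2(r-1)}{2n+r-4}.$$
Let $\sigma$ be any number with $\sigma\ge\max\{0,s(1-b^2-q)\}$, and let $\rho=e^{-\sigma}$.

\begin{lem}\label{degree}
The degree $d$ of the vertex $T$ satisfies $d\ge\rho Pw\ge\rho\binom{n-1}{r-1}$.
\end{lem}

\begin{proof}
Let $W=Pw\ge\binom{n-1}{r-1}$ and $\eta=\frac{r-2}{2(n-1)}$. We may assume $d\le W$. Write $d=\binom v{r-1}$ with $v\ge r-1$. We claim that
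$$dv^{1-r}(n-1)^{r-1}\le d^\eta W^{1-\eta}.$$
This is clear if $v\ge n-1$. For $r-1\le z\le n-1$, Chebyshev's inequality gives
$$\Big(\log\Big[\binom z{r-1}z^{1-r}\Big]\Big)'=\sum_{i=0}^{r-2}\frac{i}{z(z-i)}\ge\eta\sum_{i=0}^{r-2}\frac1{z-i}=\eta\Big(\log\binom z{r-1}\Big)'.$$
Integrating from $v$ to $n-1$ proves the claim in the other case.

By Cauchy--Schwarz and Theorem~\ref{smooth} applied to $G_T$,
$$W^2\le d\sum_{S\in G_T}y_S^2\le d\,\lambda(G_T)(n-q-b^2)^{r-1}\le d^{1+\eta}W^{1-\eta}\exp\frac{(r-1)(1-b^2-q)}{n-1}.$$
The lemma follows, since $s=(r-1)/((n-1)(1+\eta))$.
\end{proof}

\begin{lem}\label{exchange}
We have
$$\log\frac2\xi<p_0\sum_{i\le t}\ell_i+1.013(1-p_0)e^{\sigma/2}\Big(\sum_{i\le t}\ell_i^2\Big)^{1/2}+\sigma-2\Lambda.$$
\end{lem}

\begin{proof}
The family $B=[t]^{(r)}\setminus G$ has at least $N+d$ members. Let $\theta$ be the mean of $y_S$ over $B$. Delete the vertex $T$ and add the $d$ heaviest members of $B$. Since $G$ is extremal,
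$$(1-Pb)w+d\theta\le w\Big(1-\frac bn\Big)^r\le w\Big(1-Pb+\binom r2\frac{b^2}{n^2}\Big).$$
By Lemma~\ref{degree}, this gives
\begin{equation}\label{theta}
\rho\theta<\xi b^2/2.
\end{equation}

We now bound $\theta$ from below. With $\zeta=1-\rho$, Lemma~\ref{degree} gives
$$\frac{\binom tr-|B|}{|B|}\le\frac kr\cdot\frac{n+r\zeta}{n-k\zeta}=\frac k{r\rho}\Big(1+\frac{\zeta(1-r\zeta)}{n-k\zeta}\Big)\le\frac k{r\rho}\Big(1+\frac1{4(r-1)t}\Big)\le\frac{1.025\,k}{r\rho}.$$
In the rest of the proof, sums and norms are over $[t]$. Since $\sum y_i^2\le n$, we have $\|u\|^2\le2\sum u_i-1\le(\sum u_i)^2$. Hence $\|\ell\|\le\|u\|+\sum(\ell_i-u_i)\le\sum\ell_i$. By \eqref{var}, the variance of $\sum_{i\in S}\ell_i$ is therefore at most $rk\|\ell\|^2/t^2$. The AM--GM and Cauchy--Schwarz inequalities yield
$$-\log\theta\le\frac1{|B|}\sum_{S\in B}\sum_{i\in S}\ell_i\le p_0\sum\ell_i+\frac kt\sqrt{\frac{1.025}{\rho}}\,\|\ell\|.$$
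Combine this with \eqref{theta}.
\end{proof}

We have $0<\xi<1$. From now on we use the constants in the row of Table~\ref{tab1} whose interval $(\xi_-,\xi_+]$ contains $\xi$. The column $\bar F$ is explained at the end of the section.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|ccccccc|cc}
$(\xi_-,\xi_+]$&$\bar p$&$\bar s$&$J$&$c$&$\mu$&$b_0$&$H$&$\bar F\le$&$\log\frac2{\xi_+}\ge$\\ \hline
$(0,.22]$&.243&.200&1&0&.500&1&2&2.128&2.207\\
$(.22,.34]$&.360&.292&.904&.077&.577&.640&1.556&1.703&1.771\\
$(.34,.42]$&.432&.367&.861&.122&.622&.530&1.359&1.534&1.560\\ \hline
$(.42,.54]$&.540&.485&.835&.155&.655&.470&1.239&1.287&1.309\\
$(.54,.63]$&.630&.577&.800&.206&.700&.400&1.090&1.139&1.155\\
$(.63,.72]$&.720&.614&.776&.247&.732&.360&.995&1.004&1.021\\
$(.72,.83]$&.830&.638&.754&.290&.758&.325&.917&.865&.879\\
$(.83,1]$&1&.667&.729&.349&.790&.286&.828&.672&.693
\end{tabular}
\caption{Constants for Lemma \ref{key}.}\label{tab1}
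\end{table}

For a number $z>0$, with $u=1-z$ and $\ell=-\log z$, put
$$U(z)=u^2(1+cz),\qquad V(z)=z(\ell-u+cu^2).$$
The constants have the following four properties.
\begin{description}
\item[(a)] $p_0\le\bar p$ and $s\le\bar s$. For fixed $\xi$, both $p_0$ and $s$ are monotone in $r\ge3$. Hence $p_0\le\max\{\xi,\frac{6\xi}{5+2\xi}\}$ and $s\le\max\{\frac{2\xi}{2+\xi},\frac{4\xi}{5-\xi}\}$. In the last three rows we use instead $\frac1s=\frac32+\frac{2k-3}{2r-2}\ge\frac32+\frac13(\frac1\xi-1)$.
\item[(b)] $\sum y_i\ell_i\le J$ and $q\ge c\sum y_iu_i^2$. This follows from Lemma~\ref{basic}, since $P>\xi$ and, after the first row, $J\ge\log(1+\xi_-)/\xi_-$ and $c\le f(2\xi_-/3)$.
\item[(c)] $\ell-u+cu^2\ge\mu u\ell$ for $0\le u<1$. Comparing the derivatives of $\ell$ and $u(1-cu)/(1-\mu u)$ reduces this to
$$(1+2c-2\mu)+(\mu^2-2c-c\mu)u+c\mu u^2\ge0.$$
The coefficients are nonnegative in the first four rows, and the discriminant is negative in the last four.
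\item[(d)] $H\ge\frac J\mu\big(1-\frac{c(1-b_0)^2}{2-b_0}\big)$, and $2V(b_0)>JU(b_0)$ unless $b_0=1$.
\end{description}

\begin{lem}\label{norms}
We have $b<b_0$ and $q\ge2cb/(1+cb)$. Moreover,
\begin{align*}
\sum_{i\le t}\ell_i&\le A:=J+H(2-b)+(1-2b)\Lambda,\\
\Big(\sum_{i\le t}\ell_i^2\Big)^{1/2}&\le Q:=\Big(\Lambda^2+H\big(1+\tfrac32\Lambda+\tfrac1{12}\Lambda^2\big)\Big)^{1/2}.
\end{align*}
\end{lem}

\begin{proof}
The ratios $\ell/u$, $(\ell-u)/u^2$ and $(u-z\ell)/u^2$ increase with $u$. Indeed, they are the integrals over $\tau\in[0,1]$ of $1$, $\tau$ and $1-\tau$, each divided by $1-\tau u$. Also $U-V=u-z\ell\ge0$. Hence $V/U\le1$ increases with $z$, while $u\ell/U$ and $\ell^2/U$ decrease. On $(0,1)$ the ratio $(1-U)/V=(1+u-cu^2)/(\ell-u+cu^2)$ increases with $z$.

Let $j=T-n=\sum u_i\ge2$ and $g=q-c\sum y_iu_i^2\ge0$. Then
$$\sum U(y_i)=j-g,\qquad\sum V(y_i)\le J-g.$$
So $J\ge jV(b)/U(b)$. Together with (d) and $b<1$, this gives $b<b_0$. The bound on $q$ follows from $q\ge cb\sum u_i^2=cb(j-q)$.

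Let $a=y_t<1$ and $\nu=\sum_{i\le t}U(y_i)/U(a)$. There are $j-1$ indices above $t$, so
$$\nu U(a)\le1+\sum_{i>t}\big(1-U(y_i)\big)\le1+\frac{1-U(a)}{V(a)}\big(J-\nu V(a)\big).$$
Using (c), (d) and $u_t\le1-b$, we get
$$\nu\le1+J\,\frac{1-U(a)}{V(a)}\le1+\frac{H(2-b)}{u_t\ell_t}.$$
Therefore
\begin{align*}
\sum_{i\le t}\ell_i&=\sum_{i\le t}(y_i\ell_i+u_i\ell_i)\le J-b\Lambda+\nu u_t\ell_t\le A,\\
\sum_{i\le t}\ell_i^2&\le\nu\ell_t^2\le\Lambda^2+H\Big(\Lambda+\frac\Lambda{1-b}\Big)\le Q^2.
\end{align*}
The last step uses $\Lambda/(1-e^{-\Lambda})\le1+\Lambda/2+\Lambda^2/12$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Take $\sigma=s$ in the first three rows of Table~\ref{tab1}, and
$$\sigma=s\Big(1-b^2-\frac{2cb}{1+cb}\Big)$$
in the other five. These choices are allowed by Lemma~\ref{norms}. Lemmas~\ref{exchange} and~\ref{norms} give
\begin{equation}\label{F}
\log(2/\xi_+)<F:=p_0A+1.013(1-p_0)e^{\sigma/2}Q+\sigma-2\Lambda.
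\end{equation}
We show that $F$ decreases as a function of $\Lambda$, where $b=e^{-\Lambda}\le b_0$. Since $H\le2$,
$$A'=1+(H-2+2\Lambda)b\le1+2e^{H/2-2},\qquad Q'\le\sqrt{1+H/12}.$$
In the first three rows $\sigma$ is constant, and both $A'$ and $1.013e^{\sigma/2}Q'$ are below $1.74$. So $F'<0$.

In the other rows $A'\le1.51$, $Q'\le1.051$ and $\sigma'\le2\bar sb(b+c)\le0.3\,b/b_0$. As $Q>Q'$, the product $bQ$ decreases. At $b_0$ we have $Q\le2.02$, so $\sigma'Q\le0.606$. Also $\sigma\le s\le p_0$ because $n\ge4$, and thus $e^{\sigma/2}\le1+0.65p_0$. Hence
$$F'\le1.51p_0+1.38(1-p_0)(1+0.65p_0)+0.3-2\le1.68-1.7<0.$$

So $F$ is at most its value at $b=b_0$. There we may replace $s$ by $\bar s$. We may then replace $p_0$ by $\bar p$, because $A>1.013e^{\sigma/2}Q$ at this point in every row. The resulting number is $\bar F$. The last two columns of Table~\ref{tab1} now contradict \eqref{F}.
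\end{proof}

\section{Proof of Theorem \ref{main}}
Until the final proof we assume $k\ge2$. The notation introduced in Section 3 is no longer in force. Put
$$\alpha=\frac N{\binom tr}=\frac{r(r-1)}{t(t-1)},\qquad p=\frac{r-2}{t-2},\qquad\eps=1-p=\frac k{t-2}.$$
Let $B^*$ be the family of the $N$ sets in $[t]^{(r)}$ that contain $t-1$ and $t$. For any $B\subseteq[t]^{(r)}$ with $|B|=N$, write the degree of $i$ in $B$ as $(p+\eps\gamma_i)N$, and call $\gamma$ the {\em profile} of $B$. Then $\gamma_i\le1$ and $\sum\gamma_i=2$. The profile of $B^*$ is $(0,\dots,0,1,1)$.

For $0\le a<1$, define a convex function $h=h_a$ on $(-\infty,1]$ by
$$h(z)=\frac{z^2}2\quad(z\le0),\qquad h(z)=\sum_{i\ge2}\frac{a^{i-2}z^i}{i(i-1)}\quad(z\ge0).$$
Thus $h_0(z)=z^2/2$, and $h_a'(z)=-\frac1a\log(1-az)$ for $a,z>0$. Let
$$\Gamma_a=\Big\{\gamma\in(-\infty,1]^t\colon\ \sum\gamma_i=2,\ \sum h(\gamma_i)\le2h(1)\Big\}.$$
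For $t\ge2r-1$ we need only $a=0$. For $t\le2r-2$, that is, for $p\ge1/2$, we also use the value $a=1-e^{-\kappa/2}$ from Table~\ref{tab2}. We then put $C=\kappa/a=2h'(1)$.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|cc|ccc|ccc}
&$\sigma$&$\kappa$&$a$&$h(1)$&$C$&$s_1$&$s_2$&$s_3$\\ \hline
$r<2k$&$2/3$&2.08&.6465&.6673&3.217&.042&.127&.284\\
$r=2k$&.64&2&.6321&.6613&3.164&.039&.123&.279\\
$r>2k$&$1/2$&1.6&.5507&.6306&2.906&.025&.104&.248
\end{tabular}
\caption{Constants for $t\le2r-2$. The values of $a$, $h(1)$ and $C$ are rounded.}\label{tab2}
\end{table}

The next lemma uses three eigenvalue bounds. The first is Bey's inequality \cite{Bey}. The second is an analogue for $r$-sets of the bound of Fu, Wei and Yeung \cite{FWY} on average distances in the cube.

\begin{lem}\label{profile}
Let $\gamma$ be a profile. If $t\ge2r-1$, then $\gamma\in\Gamma_0$. If $t\le2r-2$, then $\gamma\in\Gamma_a$ with $a$ as in Table~\ref{tab2}, and $\sum_{i<t}\gamma_i^2\le(2-\gamma_t)^2$.
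\end{lem}

\begin{proof}
Give $[t]^{(r)}$ the uniform probability measure, and let $l=\min\{r,k\}$. We use the following standard facts (see \cite{GM,OV}). The functions on $[t]^{(r)}$ form an orthogonal sum $\mathcal V_0\oplus\dots\oplus\mathcal V_l$. Here $\mathcal V_j$ is the irreducible representation of the symmetric group of shape $(t-j,j)$, and $\mathcal V_0\oplus\dots\oplus\mathcal V_j$ consists of the polynomials of degree at most $j$. The Kneser operator $\mathcal K$, which averages over the sets meeting a given set in as few points as possible, acts on $\mathcal V_j$ as $\theta_j=(-1)^j\binom lj/\binom{t-l}j$. For a fixed vertex $i$, the Jucys--Murphy sum of transpositions $\sum_{i'\ne i}(i\,i')$ has its eigenvalues on $\mathcal V_j$ in $\{t-j-1,\,j-2\}$.

Let $g=\alpha^{-1}1_B$, so that $\E g=1$ and $\E g^2=1/\alpha$. Define $R$ by $\sum\gamma_i^2=2+\frac{t-2}tR$. By \eqref{var}, the component of $g$ in $\mathcal V_1$ has squared norm
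$$W=\frac{t(t-1)}{rk}\sum_i\Big(p+\eps\gamma_i-\frac rt\Big)^2=\frac{k(t-1)}{r(t-2)}(2+R).$$
The inequality $W\le1/\alpha-1$ reads
\begin{equation}\label{R1}
R\le\frac{k-P}{r-1}.
\end{equation}

Next,
$$0\le\langle g,\mathcal Kg\rangle\le1+\theta_1W+\theta_2(1/\alpha-1-W).$$
For $g^*=\alpha^{-1}1_{B^*}$ the second inequality is an equality and $R=0$. Subtracting gives
$$(\theta_2-\theta_1)\frac{k(t-1)}{r(t-2)}R\le\langle g^*,\mathcal Kg^*\rangle.$$
If $t\ge2r-1$, the right side is zero, so $\gamma\in\Gamma_0$. Assume now that $d:=r-k\ge2$. Then the right side is $d(d-1)/(t(t-1)\alpha^2)$, and so
\begin{equation}\label{R2}
R\le\frac{t\,d(d-1)}{k^2(r-1)}.
\end{equation}

Fix $i$, and define $z$ by $1-z=\frac t{t-2}(1-\gamma_i)$. Let $\mathcal L=\sum_{i'\ne i}(1-(i\,i'))$. The transposition $(i\,i')$ moves at least $\eps(\gamma_i-\gamma_{i'})N$ members of $B$ out of $B$. Summing over $i'$ gives $\langle g,\mathcal Lg\rangle\ge kz/\alpha$. The operator $\mathcal L$ vanishes on $\mathcal V_0$. It has eigenvalue $t$ on the centered indicator of $i\in S$, along which $g$ has squared norm $kz^2/r$. It has eigenvalue $1$ on the rest of $\mathcal V_1$, and eigenvalues at most $t-1$ on $\mathcal V_j$ for $j\ge2$. Hence
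$$kz/\alpha\le(t-1)kz^2/r+W+(t-1)(1/\alpha-1-W),$$
which simplifies to
\begin{equation}\label{R3}
R\le(1-z)\Big(\frac{k+1}{r-1}-z\Big).
\end{equation}
In particular $R\le(1-z)^2$. For $i=t$ this gives $\sum_j\gamma_j^2\le2+2(1-\gamma_t)^2$, which is the last assertion of the lemma.

We claim that $R\le\sigma(1-z)$. If not, then \eqref{R3} gives $z<\frac{k+1}{r-1}-\sigma$, so that
\begin{equation}\label{R4}
R>\sigma\Big(1+\sigma-\frac{k+1}{r-1}\Big).
\end{equation}
By \eqref{R1}, we get $(1+\sigma)k+\sigma-P>\sigma(1+\sigma)(r-1)$. This is false for $r\ge2k$: use $P=4/5$ when $(r,k)=(4,2)$, and $P>1/2$ otherwise.

For $r<2k$ we have $k\ge3$, and the same inequality reads $10d<5k+16-9P$. So either $d\le(k+1)/2$, or $d=k/2+1$ and $P<2/3$; the latter forces $k>6$. By \eqref{R2} and \eqref{R4}, the convex function
$$\Psi(d)=9(2k+d)d(d-1)-k^2(4k+10d-16)$$
is positive at $d$. This is impossible, since
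\begin{gather*}
\Psi(2)=4(k+1)(9-k^2),\qquad\Psi\big(\tfrac{k+1}2\big)=-\tfrac18(k-3)(27k^2-16k-3),\\
\Psi\big(\tfrac k2+1\big)=-\tfrac38k(k-6)(9k+2).
\end{gather*}
The claim follows.

Apply the claim to the largest coordinate $v\in(0,1]$ of $\gamma$. It gives $\sum\gamma_j^2\le2+\sigma(1-v)$, and so
$$\sum h(\gamma_j)\le\frac{h(v)}{v^2}\big(2+\sigma(1-v)\big).$$
Since $a(2+\sigma)\ge2\sigma$, the right side has nonnegative Taylor coefficients from $v^2$ on, so it is convex. Its values at $0$ and $1$ are $1+\sigma/2\le2h(1)$ and $2h(1)$. Thus $\gamma\in\Gamma_a$.
\end{proof}

Let $\mathcal D$ be the set of positive vectors $y\in\mathbb R^t$ with $\sum y_i=n$ and $\sum y_i^2\le n$, always listed in nonincreasing order. In the next four lemmas $y$ is a general member of $\mathcal D$. Define
$$X_a(y)=\max_{\gamma\in\Gamma_a}\sum_i(p+\eps\gamma_i)\ell_i.$$
Call $y$ {\em special} if $y_1=\dots=y_{t-2}$. For a special vector the maximum is attained at $(0,\dots,0,1,1)$. Hence $e^{-X_a(y)}=y_1^{r-2}y_{t-1}y_t$, and
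\begin{equation}\label{merge}
e_r(y)-Ny_1^{r-2}y_{t-1}y_t=e_r(y_1,\dots,y_{t-2},y_{t-1}+y_t)\le\binom nr.
\end{equation}
Put
$$\delta=e^{-1/2},\qquad X^*=1+r\log\frac{t-2+2\delta}{n}.$$

\begin{lem}\label{far}
Let $t\le2r-2$. If $y\in\mathcal D$ satisfies $y_1\le1/P$ and $\sum y_i\ell_i\le P^{-1}\log(1+P)$, then $e_r(y)<\binom nr+Ne^{-X^*}$.
\end{lem}

\begin{proof}
For a positive vector $v\in\mathbb R^t$ with mean $\bar v$, let $Z(v)=e_r(v)/(\binom tr\bar v^r)$. Put $\chi_p(z)=\int_0^z\frac{\tau\,d\tau}{1-p\tau}$, and let $z_i=1-ty_i/n$. We prove
\begin{equation}\label{chain}
-\log Z(y)\ \ge\ \alpha\sum\chi_p(z_i)\ >\ 2\alpha\chi_p(1-\delta)\ \ge\ -\log Z(1,\dots,1,\delta,\delta).
\end{equation}
The lemma then follows by applying \eqref{merge} to the multiple of $(1,\dots,1,\delta,\delta)$ with sum $n$.

\medskip\noindent{\bf First inequality.}
Let $v_i=1-z_i$, so that $v$ has mean $1$. Take $i,j$ with $z_i<0<z_j$. Let $v'$ consist of the other $t-2$ coordinates, whose mean is $c=1+(z_i+z_j)/(t-2)$. Newton's inequalities give
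$$\frac{\alpha\,e_r(v)}{e_{r-2}(v')}\le\frac{k(k-1)c^2+rkc(v_i+v_j)+r(r-1)v_iv_j}{t(t-1)}\le1-p(z_i+z_j)+\alpha z_iz_j,$$
where we dropped a negative multiple of $(z_i+z_j)^2$. As $\alpha\ge p^2$, this is at most $(1-pz_i)(1-pz_j)$. Moving $v_i$ and $v_j$ towards each other at unit speed therefore changes $\log Z+\alpha\sum\chi_p$ at the rate
$$(v_i-v_j)\Big(\frac{e_{r-2}(v')}{e_r(v)}-\frac\alpha{(1-pz_i)(1-pz_j)}\Big)\ge0.$$
Stop when one of them equals $1$, and repeat. We end at $(1,\dots,1)$, where $\log Z+\alpha\sum\chi_p=0$.

\medskip\noindent{\bf Second inequality.}
If some $z_i\ge0.56$, then already $\chi_p(z_i)>2\chi_p(1-\delta)$, because $\chi_p(z)/z^2$ increases. Otherwise all $z_i$ lie in $[-1,0.56]$, since $v_1\le t/r<2$.

Let $K(z)=z+(1-z)\log(1-z)$. The ratio $\chi_{1/2}'/K'$ equals $\tanh(\tau)/\tau$ with $\tau=\frac12\log(1-z)$. Hence $\chi_{1/2}/K$ decreases as $z$ moves away from $0$. Evaluating it at $-1$ and $0.56$ gives $\chi_{1/2}\ge0.976K$ on our interval. With $\eta=p-\frac12\in[0,\frac12]$, it follows that
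$$\chi_p(z_i)\ge\frac{0.976\,K(z_i)}{1+2\eta/3}.$$
By concavity on $[\frac12,1]$, we have $1-P^{-1}\log(1+P)\ge Y:=0.189+0.235(P-\frac12)$. Also $P-p\ge(2-P)/n$ and $n\ge5$. Therefore
\begin{align*}
\sum K(z_i)=t\log\frac tn-\frac tn\sum y_i\ell_i&\ge Y+\frac{Y-1/2}n-\frac1{6n^2}\\
&\ge0.189+0.235\eta+\frac{0.0415}n-\frac1{6n^2}\ge0.189+0.235\eta.
\end{align*}
On the other hand, $2\chi_p(1-\delta)\le0.179+0.069\eta$ by convexity in $p$. It remains to note that
$$0.976(0.189+0.235\eta)>(1+2\eta/3)(0.179+0.069\eta)\qquad(0\le\eta\le\tfrac12).$$

\medskip\noindent{\bf Third inequality.}
Let $0\le z\le1-\delta<0.4$ and $D=1-2rz/t+\alpha z^2$. Then
$$-\frac d{dz}\log Z(1,\dots,1,1-z,1-z)=\frac{2\alpha z(t-2)(1-pz)}{(t-2z)D}\le2\alpha\chi_p'(z),$$
because
\begin{align*}
(t-2z)D-(t-2)(1-pz)^2&=2-6z+z^2\big(t\alpha-p(r-2)+4r/t-2\alpha z\big)\\
&\ge2-6z+5.2pz^2>0.
\end{align*}
Here we used $t\alpha\ge rp$, $\alpha\le r/t$ and $r/t\ge p\ge\frac12$. Integrating completes the proof of \eqref{chain}.
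\end{proof}

Define
$$L(y)=\max\Big\{\sum_{i<t}\gamma_i\ell_i\colon\sum_{i<t}\gamma_i=1,\ \sum_{i<t}\gamma_i^2\le1\Big\}=\min_{c\in\mathbb R}\Big\{c+\Big(\sum_{i<t}(\ell_i-c)^2\Big)^{1/2}\Big\}.$$
Call $y$ {\em spread} if $\ell_t\le L(y)$. If $y$ is not special, the second formula shows that $L(y)>\ell_{t-1}$.

\begin{lem}\label{KKT}
Let $y\in\mathcal D$ be non-special, and let $\gamma$ attain $X_a(y)$. Then there are $c\in\mathbb R$ and $\eta>0$ such that $e^cy_1\le3$ and
\begin{equation}\label{mult}
\ell_i-c=\eta h'(\gamma_i)
\end{equation}
for all $i<t$. If $y$ is spread, then \eqref{mult} holds for $i=t$ as well.
\end{lem}

\begin{proof}
The vector $(2/t,\dots,2/t)$ satisfies the inequalities defining $\Gamma_a$ strictly. So there are multipliers $c$ and $\eta\ge0$ with $\ell_i-c\ge\eta h'(\gamma_i)$, and with equality when $\gamma_i<1$. If two coordinates of $\gamma$ were $1$, the others would be $0$ and $y$ would be special. So at most one coordinate is $1$. Then $\eta=0$ would also make $y$ special. Thus $\eta>0$, the $\gamma_i$ are nondecreasing, and \eqref{mult} holds for $i<t$.

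Since $\sum_{i\le t-2}\gamma_i\ge0$, we have $\gamma_{t-2}\ge0$, that is, $e^cy_{t-2}\le1$. On $\mathcal D$ we have $\|u\|\le1$, and so
$$y_1-3y_{t-2}\le-2-u_1+u_{t-2}+u_{t-1}+u_t\le0.$$
Hence $e^cy_1\le3$.

Suppose that $y$ is spread and $\gamma_t=1$. Then $\sum_{i<t}h(\gamma_i)\le h(1)$. The ratio $(h')^2/h$ is nondecreasing, because $h''$ is. Therefore
$$\ell_t-c\le L(y)-c\le\eta\Big(\sum_{i<t}h'(\gamma_i)^2\Big)^{1/2}\le\eta h'(1),$$
which gives \eqref{mult} for $i=t$.
\end{proof}

\begin{lem}\label{tau}
Let $t\le2r-2$, and take $a$ from Table~\ref{tab2}. If the vector $y$ in Lemma~\ref{KKT} is spread and $X_a(y)>X^*$, then $\tau:=C\eta>1$.
\end{lem}

\begin{proof}
Put $m(z)=h'(z)/C$ and $m_i=m(\gamma_i)$. Then $m(1)=\frac12$ and $\ell_i=c+\tau m_i$. Since $\sum y_i=n$, we have $X_a(y)=\Phi(\tau)$, where
$$\Phi(v)=r\log\Big(\frac1n\sum e^{-vm_i}\Big)+v\sum(p+\eps\gamma_i)m_i.$$
This function is convex, so it suffices to show that $\Phi(0)$ and $\Phi(1)$ are at most $X^*$.

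Let $P^*=r/(t-2+2\delta)<1$ and $\Delta=P^*-p=2\eps(1-\delta P^*)/k$. Then $0<\Delta\le0.54\eps$, because $P^*>1/2$ always and $P^*>0.767$ when $k=2$. First, $\Phi(0)-X^*\le2P^*(1-\delta)-1<0$. Next, bounding the logarithm by its tangent at $(t-2+2\delta)/n$ and using $\sum\gamma_i=2$, we obtain
$$\Phi(1)-X^*\le\sum E(\gamma_i)-2E(1),$$
where
$$E(z)=P^*\big(e^{-m(z)}-1+m(z)\big)+\big[\eps zm(z)-\Delta(m(z)-z/C)\big].$$
As $E(1)>0$ and $\gamma\in\Gamma_a$, it is enough to prove $E(z)/h(z)\le E(1)/h(1)$ for each nonzero $z=\gamma_i$.

On $(0,1]$ both terms of $E$ have increasing ratio to $h$. For the first term, the ratio of derivatives is a positive multiple of $(e^{\kappa m}-e^{(\kappa-1)m})/m$, which increases. For the second, the ratio of the coefficients of $z^i$ is $(\eps i-\Delta a(i-1))/C$, which increases with $i$.

If $z<0$, then $z^2\le4h(1)$, so $|m(z)|\le0.55$. Hence $E(z)/h(z)\le1.212P^*/C^2+2\eps/C$. We also have $E(1)=P^*(\delta-\frac12)+\frac\eps2-\Delta(\frac12-\frac1C)$. Comparing the coefficients of $P^*$, $\eps$ and $\Delta$ gives, with the constants of Table~\ref{tab2},
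$$\frac{E(1)}{h(1)}-\frac{E(z)}{h(z)}\ge s_1P^*+s_2\eps-s_3\Delta\ge\eps\big(s_1+s_2-0.54(s_3-s_1)\big)>0.$$
The second step uses $P^*\ge\eps+\Delta$.
\end{proof}

\begin{lem}\label{flow}
Let $y\in\mathcal D$ satisfy $e_r(y)\ge\binom nr+Ne^{-X_a(y)}$. Then $y$ is special in each of the following cases:
\begin{description}
\item[(i)] $a=0$;
\item[(ii)] $t\le2r-2$, $a$ is as in Table~\ref{tab2}, $y$ is spread, and $X_a(y)>X^*$.
\end{description}
\end{lem}

\begin{proof}
Let $\Omega$ be the set of vectors in $\mathcal D$ with the same value of $e_r$ as $y$. In case (ii) we keep only the spread ones. This value exceeds $\binom nr$, so no coordinate can tend to zero, and $\Omega$ is compact. We show that every maximizer of $X_a$ on $\Omega$ is special. This suffices: for a maximizer $y'$, \eqref{merge} gives $Ne^{-X_a(y')}\ge e_r(y)-\binom nr\ge Ne^{-X_a(y)}$, so $y$ is itself a maximizer.

Suppose then, renaming it $y$, that some maximizer is not special. Let $I=\{1,t-2,t-1\}$, and let $q$ be the ratio $e_{r-3}/e_{r-2}$ for the $t-3$ coordinates outside $I$. Obtain $y(s)$ by replacing the coordinates in $I$ with the roots of
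$$\prod_{i\in I}(z-y_i)+s(1+qz).$$
Since $y_1>y_{t-2}\ge y_{t-1}$, these roots are distinct and positive for small $s>0$. The deformation preserves $e_1$ and $e_r$, and it increases $e_2$. So $y(s)$, once sorted, lies in $\mathcal D$. For small $s$ it is not special, and in case (ii) it satisfies $X_a>X^*$.

Fix a small $s>0$. For $i\in I$ we have
$$\frac{d\ell_i}{ds}=\frac{1/y_i+q}{\prod_{j\in I\setminus\{i\}}(y_i-y_j)},$$
with all quantities evaluated at $y(s)$. Rescale by $z_i=e^cy_i$ and $\tilde q=e^{-c}q$. For any function $\beta$, the sum $\sum_{i\in I}\beta(z_i)\,d\ell_i/ds$ is then a positive multiple of a second divided difference of
$$\phi(z)=(1/z+\tilde q)\beta(z).$$
So this sum is positive when $\phi$ is strictly convex. If $\beta(z)=\beta_0-\beta_1\log z$ with $\beta_0\ge0$ and $\beta_1>0$, then
\begin{equation}\label{convex}
z^3\phi''(z)=2\beta_0+\beta_1(3-2\log z+\tilde qz)>0\qquad(0<z\le3).
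\end{equation}
Both $L$ and $X_a$ are maxima of linear forms in $\ell$. Such a maximum is strictly increasing in $s$ if, at each small $s>0$, a form attaining it has positive derivative.

We first check the spread condition. If initially $y_{t-1}=y_t$, then $\ell_t<L(y)$, so $y(s)$ is spread by continuity. If $y_{t-1}>y_t$, then $y_t$ remains the smallest coordinate. The form attaining $L(y(s))$ has coefficients that are a positive multiple of $\ell_i-c$ for some $c$. These sum to $1$ and are at most $1$, so $e^cy_i\le3$ for all $i$, as in Lemma~\ref{KKT}. By \eqref{convex}, $L(y(s))$ increases. Thus $y(s)\in\Omega$ in every case. Moreover, for $\gamma$ attaining $X_a(y(s))$, equation \eqref{mult} holds for the three moving coordinates.

Now use the multipliers $c,\eta$ of Lemma~\ref{KKT} at $y(s)$. Let $\beta(z)=p+\eps\gamma(z)$, where $\eta h'(\gamma(z))=-\log z$. It remains to show that $\phi$ is strictly convex between the three points $z_i$, for then $X_a(y(s))$ increases, a contradiction. In case (i) this is \eqref{convex}.

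In case (ii), $\phi$ is continuously differentiable and \eqref{convex} covers $1<z\le3$. For $z<1$ we have $\gamma(z)=(1-z^\mu)/a$, where $\mu=\kappa/\tau<\kappa$ by Lemma~\ref{tau}. With $\omega=\eps/p=k/(r-2)\le1$,
\begin{equation}\label{second}
\frac ap\,z^3\phi''(z)=2(a+\omega)-(\mu-1)z^\mu\big(\omega(\mu-2)+\mu\omega\tilde qz\big).
\end{equation}
This is positive if $\mu\le1$. Assume $\mu>1$, so that $1<\tau<\kappa$. Newton's inequalities for the reciprocals of the coordinates outside $I$ give
$$\omega\tilde q\le\frac1{t-3}\sum_{i\notin I}e^{\tau m_i}\le\frac\tau{t-3}\sum_{i\notin I}e^{m_i},$$
since $m_i\le\frac12$ and $e^{(\tau-1)/2}\le\tau$.

Let $c_1=1/C$ and $c_2=\sqrt e-1-c_1$. Then $e^{m_i}-1\le c_1\gamma_i+c_2\gamma_i^2$. For $\gamma_i\ge0$ this holds because $(1-a\gamma_i)^{-1/\kappa}$ has positive Taylor coefficients, and for $\gamma_i<0$ because $c_2\ge c_1^2/2$. As $\sum\gamma_i^2\le4h(1)<2.67$, these $t$ upper bounds sum to at most $1.53$. Each of them is at least $-0.1$. Hence
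$$\mu\omega\tilde q\le\kappa\Big(1+\frac{1.85}{t-3}\Big),$$
and \eqref{second} is at least
\begin{equation}\label{last}
2a+\kappa(3-\kappa)\omega-\kappa(\kappa-1)\Big(1+\frac{1.85}{t-3}\Big).
\end{equation}
In the three rows of Table~\ref{tab2} we have, respectively,
$$\omega\ge\frac12+\frac{9}{4(t-3)},\qquad\omega=\frac12+\frac3{2(t-3)},\qquad\omega\ge\frac2{t-3}.$$
So \eqref{last} is at least $0.003$, $0.264-0.7/(t-3)$ and $0.14$, respectively. All three are positive, since $t\ge6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $k=1$. Then $M=2$ and $K^r_{t-1}$ is a single edge. Given two edges, pair up their private vertices and merge each pair, adding the weights. This produces a single edge and does not decrease the total weight. So one or two edges always give Lagrangian $r^{-r}$, as required.

Let $k\ge2$, and let $G$, $y$ and $w$ be as in Section 2. Since $G$ is an arbitrary extremal hypergraph, it suffices to show that $w=\binom nr$ and $G\supseteq K^r_n$. If $T\le n$, this follows from Maclaurin's inequality. By Lemma~\ref{key} we may therefore assume $T=t$. Then $y\in\mathcal D$ by Lemma~\ref{basic}.

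Choose a family $B$ of $N$ non-edges in $[t]^{(r)}$, and let $\gamma$ be its profile. Put $X=\sum(p+\eps\gamma_i)\ell_i$. The AM--GM inequality gives
\begin{equation}\label{final}
\binom nr\le w\le e_r(y)-w(B,y)\le e_r(y)-Ne^{-X}.
\end{equation}
We show that $y$ is special.

\medskip\noindent{\bf Case 1:} $t\ge2r-1$. By Lemma~\ref{profile} we have $X\le X_0(y)$, so Lemma~\ref{flow}(i) applies.

\medskip\noindent{\bf Case 2:} $t\le2r-2$ and $y$ is not spread. Let $c$ attain the minimum defining $L=L(y)$. By Lemma~\ref{profile}, Cauchy--Schwarz and $\ell_t>L$,
$$\sum\gamma_i\ell_i\le2c+\gamma_t(\ell_t-c)+(2-\gamma_t)(L-c)\le\ell_t+L.$$
Appending a coordinate $1$ to a vector attaining $L$ gives a member of $\Gamma_0$. So again $X\le X_0(y)$, and Lemma~\ref{flow}(i) applies.

\medskip\noindent{\bf Case 3:} $t\le2r-2$ and $y$ is spread. By Lemma~\ref{profile} we have $X\le X_a(y)$. By Lemmas~\ref{basic} and~\ref{far} and \eqref{final}, we have $X>X^*$. So Lemma~\ref{flow}(ii) applies.

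\medskip
Thus $y$ is special, and
$$X=(r-2)\ell_1+\ell_{t-1}+\ell_t-\eps\sum_{i=t-1}^t(1-\gamma_i)(\ell_i-\ell_1).$$
The last sum is nonnegative. Comparing \eqref{merge} with \eqref{final}, we see that it vanishes and that equality holds in both. Hence $w=\binom nr$ and $y_1=y_{t-1}+y_t=1$. It follows that $\ell_{t-1},\ell_t>\ell_1$, and so $\gamma_{t-1}=\gamma_t=1$, that is, $B=B^*$. Equality in \eqref{final} now gives $G=[t]^{(r)}\setminus B^*$, which contains $[t-1]^{(r)}$.
\end{proof}

\end{document}
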